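\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{{\boldsymbol e}}
\newcommand{\vf}{{\boldsymbol f}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}

\newtheorem{thm}{Theorem}[section]
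\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{condition}{Condition}[section]

\begin{document}

\title{Functional transcendence of\\ tame nilpotent harmonic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(E,\theta,h)$ be a tame nilpotent harmonic bundle on a smooth quasi-projective variety. Assume that its algebraic monodromy group is connected and semisimple, and that each simple factor has a local monodromy of infinite order.

We determine the algebraic differential equations satisfied by the metric $h$. They are exactly those satisfied by all the dressing transforms of $h$ under an explicit twisted loop group. As a consequence, $h$ is differentially algebraic if and only if the harmonic bundle is a complex variation of polarized Hodge structure. On a curve, when $\theta$ is generically semisimple, we compute the transcendence degree of the $k$-jet of $h$ for every $k$.

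The proof shows that the branches of the complexified metric are Zariski dense in a dressing orbit. It uses a growth estimate for Toeplitz determinants, and the polynomial convexity of the twistor circle in the character variety.
\end{abstract}

\section{Introduction}

\subsection{Harmonic bundles}

Let $\Xbar$ be a smooth connected projective variety of dimension $n$, and let $D$ be a simple normal crossing divisor. We put $X=\Xbar-D$. Let $(E,\delbar_E,\theta,h)$ be a harmonic bundle of rank $r$ on $X$. We write $\nabla=\del_E+\delbar_E$ for the Chern connection and $\theta^{\dagger}$ for the adjoint of $\theta$. Harmonicity means that the following connections are flat:
\[
 \DD^{\lambda}=\nabla+\lambda^{-1}\theta+\lambda\theta^{\dagger}
 \qquad(\lambda\in\C^{\ast}).
\]
Fix $o\in X$, and put $\Gamma=\pi_1(X,o)$ and $V=E_o$. The monodromy of $\DD^\lambda$ is denoted by $\rho_{\lambda}:\Gamma\to GL(V)$.

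We always assume that the harmonic bundle is tame and nilpotent in the sense of \cite{M1}. Thus the characteristic polynomials of the logarithmic components of $\theta$ extend across $D$, and the residues of $\theta$ have only the eigenvalue $0$. The parabolic structure is arbitrary. These properties survive when $D$ is enlarged, so we take $X$ to be affine.

The harmonic bundle is a complex variation of polarized Hodge structure (CVHS) if there is an orthogonal holomorphic decomposition $E=\bigoplus E^p$ with $\theta(E^p)\subset E^{p-1}\otimes\Omega^1_X$. Simpson \cite{S1} and Mochizuki \cite{M1,M2} showed that, near $D$, a general harmonic metric behaves like the Hodge metric of a CVHS. This is an instance of Simpson's principle \cite{S3} that theorems on Hodge structures extend to twistor structures.

About a Hodge metric, however, we know much more than its asymptotics. It is a rational function of the periods and their conjugates. The algebraic relations among the periods are in turn governed by the monodromy group \cite{An,Ay,BT1,BT2}. A general harmonic metric is known only through an existence theorem. This leads to the following questions.
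\begin{quote}
Can a harmonic metric which is not a Hodge metric be expressed through periods, or through solutions of any algebraic ordinary differential equations? Which algebraic differential equations does it satisfy, and which group governs them?
\end{quote}

To make them precise, let $X^{\dagger}$ be the conjugate complex manifold, and let $\cM$ be the field of meromorphic functions on $X\times X^{\dagger}$. Take algebraically independent rational functions $z_1,\ldots,z_n$, and a meromorphic frame $\ve$ of $(E,\delbar_E)$ on $X$. Let $U\subset X$ be the complement of a hypersurface, on which the $z_i$ are local coordinates and $\ve$ is a holomorphic frame. We take $o$ in $U$.

The matrix $H=(h(e_b,e_a))_{a,b}$ is real analytic on $U$. Hence it extends to a holomorphic germ $H(x,y)$ at $(o,o)\in X\times X^{\dagger}$. Let $\cN\supset\cM$ be the field of meromorphic germs at that point.

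\begin{df}
Let $\cK_k\subset\cN$ be the field generated over $\cM$ by the entries of the derivatives $\del_x^{\alpha}\del_y^{\beta}H$ with $|\alpha|+|\beta|\leq k$. The metric $h$ is called differentially algebraic if $\trdeg(\cK_k/\cM)$ is bounded as $k\to\infty$.
\end{df}

These degrees do not depend on $z$, $\ve$ or $o$. Differential algebraicity means that each entry of $H$ satisfies, in each variable, an algebraic ordinary differential equation over $\cM$. Since $\cM$ contains the rational functions, our independence results also hold over the field of rational functions.

Let $G\subset GL(V)$ be the Zariski closure of $\rho_1(\Gamma)$, and let $\g$ be its Lie algebra. We impose the following condition.

\begin{condition}\label{cond}
The group $G$ is connected and semisimple. Let $\g=\bigoplus_i\g_i$ be the decomposition into simple ideals. For each $i$, the local monodromy around some component of $D$ acts on $\g_i$ with infinite order.
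\end{condition}

It holds in the following two basic cases.
\begin{itemize}
\item $G$ is connected, $\g$ is simple, and some local monodromy has infinite order.
\item $\Xbar$ is simply connected and the parabolic structure is trivial. Indeed, the reductive group $G$ is then generated by the Zariski closures of the local monodromies, which are unipotent.
\end{itemize}

\subsection{Main results}

In this subsection Condition \ref{cond} is assumed.

\subsubsection{A characterization of Hodge metrics}

\begin{thm}\label{thm;A}
The metric $h$ is differentially algebraic if and only if $(E,\theta,h)$ is a CVHS.
\end{thm}

Thus, outside the Hodge case, $h$ cannot be obtained from $\cM$ by solving finitely many algebraic ordinary differential equations, linear or not. In particular it is not an algebraic expression in periods.

\subsubsection{The relations satisfied by the metric}

For $\lambda\in S^1$, the group $\rho_{\lambda}(\Gamma)$ is again Zariski dense in $G$ (Lemma \ref{lem;G}). Let $\g_i^{\lambda}$ denote $\g_i$ with the action $\Ad\rho_{\lambda}$ of $\Gamma$.

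\begin{df}\label{df;L}
Let $\gL$ be the Lie algebra of the continuous loops $\xi=(\xi_i):S^1\to\g$ such that $\varphi(\xi_i(\lambda))=\xi_j(\lambda')$ for every $\Gamma$-equivariant isomorphism of Lie algebras $\varphi:\g_i^{\lambda}\to\g_j^{\lambda'}$. It carries the sup norm.
\end{df}

Suppose that $\g$ is simple. For a CVHS, $\gL$ is isomorphic to $\g$. Otherwise $\gL$ is the loop algebra of $\g$, twisted by an automorphism of finite order which rotates $\theta$.

The matrix $H(x,y)$ is the constant factor in the Birkhoff factorization of a loop $\Psi(y)^{-1}\Phi(x)$. For a loop $g$ close to $1$, the dressing transform $H_g$ is obtained in the same way from $\Psi(y)^{-1}g\,\Phi(x)$. See the subsection \ref{sub;dress}.

\begin{thm}\label{thm;B}
Let $P$ be a differential polynomial with coefficients in $\cM$. Then $P(H)=0$ if and only if $P(H_{\exp\xi})=0$ for every sufficiently small $\xi\in\gL$.
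\end{thm}

So $\gL$ plays for $h$ the role which the Lie algebra of the monodromy group plays for periods. We prove a sharper statement at each point (Theorem \ref{thm;density}).

\subsubsection{Curves}

We put $S_i=\{t\in S^1\,|\,\g_i^{t}\simeq\g_i^{1}\}$. This group acts on $\g_i$ by automorphisms (subsection \ref{sub;sym}). Let $\g^{(0)}\subset\g$ be the sum of the fixed parts. It extends to a parallel subbundle of $\End(E)$.

\begin{thm}\label{thm;C}
Let $X$ be a curve, and write $\theta=\Theta\,dz$. Assume that $\Theta$ is generically semisimple, and that $\g_i^{\lambda}\not\simeq\g_j^{\lambda'}$ whenever $i\neq j$. Put $d=\dim\g^{(0)}$, and let $c$ be the generic rank of $\ad\Theta$ on $\g^{(0)}$. Then
\[
 \trdeg(\cK_k/\cM)=d+2kc\qquad(k\geq 0).
\]
\end{thm}

The upper bound in the proof uses only three kinds of relations: the invariance of the parallel tensors, Hitchin's equation, and the holomorphy of $\tr(C\,H^{-1}\del H)$ for holomorphic $C$ commuting with $\Theta$. The theorem says that nothing else lowers the transcendence degree. For example, suppose that $G=SL_r$, that $S_1$ is trivial, and that $\Theta$ generically has distinct eigenvalues. Then the degree is $r^2-1+2k(r^2-r)$.

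Here is the simplest geometric case. Let $f$ be an orientation preserving harmonic diffeomorphism from a punctured Riemann surface $X$ onto a complete hyperbolic surface of finite area. The pull back of the metric is $4|e^{u}dz+\bar qe^{-u}d\bar z|^2$, where $q\,dz^2$ is a constant multiple of the Hopf differential. We have
\begin{equation}\label{eq;sinh}
 \del_z\del_{\bar z}u=e^{2u}-|q|^2e^{-2u}.
\end{equation}
Such maps, with $q\,dz^2$ having at most simple poles, parametrize the Teichm\"uller space of $X$ \cite{Lo}.

\begin{cor}\label{cor;D}
Let $(u_a,q_a)$ $(a=1,\ldots,s)$ be as above. Assume that the $q_a\,dz^2$ are non-zero with at most simple poles, and that the functions $|q_a|$ are pairwise distinct. Then the functions
\[
 e^{2u_a},\qquad \del_z^{\,j}u_a,\qquad \del_{\bar z}^{\,j}u_a
 \qquad(1\leq a\leq s,\ j\geq 1)
\]
are algebraically independent over $\cM$.
\end{cor}

In contrast, for $q=0$ the function $\del_z^2u-(\del_zu)^2$ is rational.

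\subsection{The method}

If we continue $H(x,y)$ along $\gamma\in\Gamma$ in the variable $x$ alone, we obtain the dressing transform by the loop $\lambda\mapsto\rho_{\lambda}(\gamma)$. Hence any relation satisfied by $H$ holds for these countably many transforms. The problem is to pass from them to a continuous group. It is not a formal matter, since Birkhoff factorization is a transcendental operation on loops. The proof has three steps.

\begin{description}
\item[Step 1.] After clearing denominators, a relation becomes a holomorphic function $F(g)$ of the loop $g$. A bound for Toeplitz determinants gives $\log|F(g)|\leq C(1+\log\|g\|)^2$.
\item[Step 2.] Since the residues are nilpotent, the powers of a local monodromy grow polynomially, uniformly for $\lambda$ in an annulus. A function as small as $F$ cannot vanish at all these powers unless it vanishes on the algebraic group which they generate.
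\item[Step 3.] The conjugates of the Lie algebras of these groups span a dense subspace of $\gL$. The reason is that the curve $\{\rho_{\lambda}\,|\,\lambda\in S^1\}$ is polynomially convex in the character variety. This follows from the real structure of the twistor family.
\end{description}

\subsection{Outline of the paper}

In the section \ref{sec;prelim}, we study the monodromy groups of the $\DD^{\lambda}$ and describe $\gL$. Step 3 is carried out in the section \ref{sec;dense}. In the section \ref{sec;complex}, we complexify the metric and prove the bound of Step 1. Step 2 and the proof of Theorem \ref{thm;B} occupy the section \ref{sec;branches}. In the section \ref{sec;trdeg}, we deduce Theorem \ref{thm;A}, Theorem \ref{thm;C} and Corollary \ref{cor;D}.

\subsection{Some remarks}

The description of harmonic maps by loop groups and the dressing action are well known. See Uhlenbeck \cite{U}, Dorfmeister--Pedit--Wu \cite{DPW} and Burstall--Pedit \cite{BP}. Daniel \cite{Da} interpreted $\Phi$ as the period map of a harmonic bundle. The determinant in Step 1 is that of Widom \cite{Wi} and Segal--Wilson \cite{SW}. Step 2 is modelled on the use of unipotent elements in Borel's density theorem, with a growth estimate in place of polynomiality. Step 3 relies on the theory of hulls of curves of Wermer \cite{We} and Stolzenberg \cite{St}, and on a trace identity of Razmyslov \cite{Ra}. As far as we know, the results stated above are new, already for the equation (\ref{eq;sinh}).

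We do not answer the questions above for all harmonic bundles. Step 2 needs a loop of infinite order whose eigenvalues have absolute value $1$ for all $\lambda$. We obtain nothing when every local monodromy is finite, in particular on compact varieties, and we do not treat non-nilpotent residues. We expect Theorem \ref{thm;A} to remain true for simple $G$ in these cases. Also, Theorem \ref{thm;B} concerns relations valid on all of $X$. It is not an Ax--Schanuel theorem for arbitrary analytic subvarieties.

\section{Preliminary for harmonic bundles}
\label{sec;prelim}

\subsection{Flat sections}

In this subsection, $(E,\theta,h)$ is any tame nilpotent harmonic bundle on $X$. The class of such bundles is stable under duals, tensor products, direct summands, and multiplication of $\theta$ by $t\in S^1$.

\begin{prop}[Simpson]\label{prop;S}
\mbox{}
\begin{enumerate}
\item On a disc transversal to $D$ with coordinate $z$, we have $|\theta(\del/\del z)|_h\leq C\,|z|^{-1}\,\bigl|\log|z|\bigr|^{-1}$ near $z=0$.
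\item The representation $\rho_{\lambda}$ is semisimple for $\lambda\in S^1$.
\item Let $\delta$ be a loop around a component of $D$. The conjugacy class of $\rho_{\lambda}(\delta)$ is independent of $\lambda\in S^1$, and its eigenvalues have absolute value $1$.
\end{enumerate}
\end{prop}

The first claim is \cite[Theorem 1]{S1}; see also \cite[\S 4.2]{M1}. For the others, we restrict to a general complete intersection curve, whose fundamental group surjects onto $\Gamma$. For $\lambda\in S^1$, $\DD^{\lambda}$ is the flat connection of the harmonic bundle $(E,\lambda^{-1}\theta,h)$. Its parabolic weights and the Jordan types of its residues do not depend on $\lambda$. By the table in \cite[\S 5]{S1}, these data determine the local monodromy, the eigenvalues have absolute value $1$, and the filtration of the local system is trivial. The polystability in the main theorem of \cite{S1} then means semisimplicity.

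A section is called parallel if it is annihilated by $\nabla$.

\begin{lem}\label{lem;flat}
Let $v$ be a $\DD^1$-flat section of $E$ on $X$. Then $v$ is parallel, and $\theta v=\theta^{\dagger}v=0$. In particular, $v$ is $\DD^{\lambda}$-flat for every $\lambda\in\C^{\ast}$.
\end{lem}
\pf
We may assume $v\neq0$, and restrict to a smooth projective curve transversal to $D$. Let $s_1+\sqrt{-1}s_2$ be a local coordinate, and put $B_a=(\theta+\theta^{\dagger})(\del/\del s_a)$. The $B_a$ are self-adjoint, $\nabla_av=-B_av$, and $\sum_a\nabla_aB_a=0$. Hence
\[
 \del_a|v|^2=-2h(B_av,v),\qquad \sum_a\del_a^2|v|^2=4\sum_a|B_av|^2.
\]
By the Cauchy--Schwarz inequality, $\log|v|$ is subharmonic. By Proposition \ref{prop;S} (1), it is $O(\log|\log|z||)$ at the punctures. So it extends as a subharmonic function to the compact curve, and it is constant. Therefore $B_av=0$.
\qed

\subsection{The monodromy group and its symmetries}
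\label{sub;sym}

From now on, Condition \ref{cond} is assumed.

\begin{lem}\label{lem;G}
We have $\rho_{\lambda}(\Gamma)\subset G$ for $\lambda\in\C^{\ast}$, and it is Zariski dense for $\lambda\in S^1$. Each $\g_i$ is stable under the adjoint $a\mapsto a^{\dagger}$.
\end{lem}
\pf
Apply Lemma \ref{lem;flat} to the tensor constructions of $(E,\lambda^{-1}\theta,h)$. We see that a tensor fixed by $\rho_{\lambda}$ for one $\lambda\in S^1$ is fixed by $\rho_{\mu}$ for all $\mu\in\C^{\ast}$. A reductive subgroup of $GL(V)$ is the stabilizer of its invariant tensors. Together with Proposition \ref{prop;S} (2), this gives the first claim.

For $\lambda\in S^1$, the form $\lambda^{-1}\theta+\lambda\theta^{\dagger}$ is self-adjoint. Hence
\begin{equation}\label{eq;real}
 \rho_{-\lambda}(\gamma)=\bigl(\rho_{\lambda}(\gamma)^{\dagger}\bigr)^{-1}
 \qquad(\lambda\in S^1).
\end{equation}
So $\dagger$ preserves $\g$ and permutes the $\g_i$. Distinct $\g_i$ are orthogonal for the form $\tr(ab)$, while $\tr(aa^{\dagger})>0$ for $a\neq0$. Thus $\g_i^{\dagger}=\g_i$.
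\qed

By Lemma \ref{lem;flat}, every $G$-invariant tensor extends to a parallel tensor annihilated by $\theta$ and $\theta^{\dagger}$. Their infinitesimal stabilizer is a parallel bundle of Lie algebras $\g_E\subset\End(E)$ with fibre $\g$ at $o$. The forms $\theta$ and $\theta^{\dagger}$ take values in it.

A $G$-invariant projector of $\End(V)$ onto $\g_i$ is such a tensor. Hence we obtain decompositions $\g_E=\bigoplus\g_{i,E}$ and $\theta=\sum\theta_i$. Each $(\g_{i,E},\ad\theta_i)$ is a tame nilpotent harmonic bundle. Its monodromies are the irreducible modules $\g_i^{\lambda}$.

We write $(i,\lambda)\sim(j,\lambda')$ if $\g_i^{\lambda}$ and $\g_j^{\lambda'}$ are isomorphic $\Gamma$-modules. Here $\lambda,\lambda'\in S^1$.

\begin{lem}\label{lem;iso}
Assume $(i,\lambda)\sim(j,\lambda')$.
\begin{enumerate}
\item There is exactly one $\Gamma$-equivariant isomorphism of Lie algebras $\varphi:\g_i^{\lambda}\to\g_j^{\lambda'}$. It is unitary if $i=j$.
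\item It extends to a parallel isomorphism $\g_{i,E}\to\g_{j,E}$. The extension sends $\lambda^{-1}\theta_i$ to $\lambda'^{-1}\theta_j$, and $\lambda\theta_i^{\dagger}$ to $\lambda'\theta_j^{\dagger}$.
\item It is also equivariant as a map $\g_i^{\mu\lambda}\to\g_j^{\mu\lambda'}$, for every $\mu\in S^1$.
\end{enumerate}
\end{lem}
\pf
An isomorphism of modules conjugates the Zariski closures of the two images of $\Gamma$. These are the adjoint groups of $\g_i$ and $\g_j$. So it induces an equivariant isomorphism $\varphi$ of their Lie algebras. Uniqueness follows from Schur's lemma.

Apply Lemma \ref{lem;flat} to the bundle of homomorphisms from $(\g_{i,E},\lambda^{-1}\ad\theta_i)$ to $(\g_{j,E},\lambda'^{-1}\ad\theta_j)$. Since the bracket is parallel, we obtain (2), and hence (3). By (2), the adjoint $\varphi^{\ast}$ is also equivariant, so $\varphi^{\ast}\varphi$ is a scalar. If $i=j$, this scalar is $1$, because $\varphi$ preserves the Killing form.
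\qed

Therefore $S_i$ is a subgroup of $S^1$. It is closed, because irreducible modules are determined by their characters. For $t\in S_i$, we obtain a unitary automorphism $\sigma_t$ of the Lie algebra $\g_i$. It identifies $\g_i^{\lambda}$ with $\g_i^{t\lambda}$ for every $\lambda$, and its parallel extension satisfies $\sigma_t(\theta_i)=t^{-1}\theta_i$.

By uniqueness, $t\mapsto\sigma_t$ is a homomorphism. It is continuous, since it has a closed graph and takes values in a compact group. For $j\in\Z$, we put
\[
 \g^{(j)}=\bigoplus_i\bigl\{a\in\g_i\,\big|\,\sigma_ta=t^ja\ \mbox{ for all }t\in S_i\bigr\}.
\]
These spaces extend to parallel subbundles $\g^{(j)}_E$, and $\theta$ takes values in $\g_E^{(-1)}$.

\begin{lem}\label{lem;cvhs}
The harmonic bundle is a CVHS if and only if $S_i=S^1$ for every $i$.
\end{lem}
\pf
For a CVHS, the operator which is $t^p$ on $E^p$ conjugates $\rho_{\lambda}$ to $\rho_{t\lambda}$. It normalizes $G$, and by continuity in $t$ it preserves each $\g_i$. Hence $S_i=S^1$.

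Conversely, assume $S_i=S^1$ for all $i$. For $t=e^{\sqrt{-1}s}$, we can write $\sigma_t=\exp(s\ad Z_i)$ with a skew-hermitian $Z_i\in\g_i$. The sum $Z=\sum Z_i$ extends to a parallel endomorphism of $E$ such that $[Z,\theta]=-\sqrt{-1}\,\theta$. Let $E^p$ be the sum of the eigenbundles of $-\sqrt{-1}Z$ with eigenvalues in $[p,p+1)$. This is the required decomposition.
\qed

Let $\Sigma$ be the quotient of $\coprod_i\{i\}\times S^1$ by the relation $\sim$. By Lemma \ref{lem;iso}, it is a finite disjoint union of spaces $S^1/S_i$, each of which is a circle or a point. The isomorphisms $\varphi$ glue the $\g_i^{\lambda}$ into a vector bundle $\g_{\Sigma}$ on $\Sigma$. The group $\Gamma$ acts irreducibly on each fibre. By Definition \ref{df;L}, $\gL$ is the space of continuous sections of $\g_{\Sigma}$.

\subsection{Local monodromy}
\label{sub;local}

Let $\delta$ be a loop around a component of $D$. The characteristic polynomial $f$ of $\rho_{\lambda}(\delta)$ is holomorphic in $\lambda$ and constant on $S^1$. So it is independent of $\lambda\in\C^{\ast}$.

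We put $B=\C[T]/(f(T))$. Let $\iota_{\lambda}:B\to\End(V)$ be the algebra homomorphism sending $T$ to $\rho_{\lambda}(\delta)$. For $b\in B$, the loop $\iota(b):\lambda\mapsto\iota_{\lambda}(b)$ is holomorphic on $\C^{\ast}$. Let $A_{\delta}\subset B^{\times}$ be the Zariski closure of $\{T^m\,|\,m\in\Z\}$. Then $\iota_{\lambda}(A_{\delta})\subset G$ is the Zariski closure of the group generated by $\rho_{\lambda}(\delta)$.

\begin{lem}\label{lem;local}
We have $\iota(\Lie A_{\delta})\subset\gL$. As $\delta$ varies, these sections of $\g_{\Sigma}$ have no common zero.
\end{lem}
\pf
An equivariant $\varphi:\g_i^{\lambda}\to\g_j^{\lambda'}$ intertwines $\Ad\iota_{\lambda}(b)$ and $\Ad\iota_{\lambda'}(b)$ for $b=T^m$. Hence it does so for all $b\in A_{\delta}$. Differentiating, we obtain the first claim.

For each $i$, some $\delta$ has infinite order on $\g_i^1$. By Proposition \ref{prop;S} (3) for $\g_{i,E}$, it has infinite order on $\g_i^{\lambda}$ for all $\lambda\in S^1$. So $\iota_{\lambda}(\Lie A_{\delta})$ has a non-zero component in $\g_i$.
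\qed

\section{Invariant subspaces of the loop algebra}
\label{sec;dense}

\subsection{Polynomial convexity}

For $\gamma\in\Gamma$, let $\chi_{\gamma}:\Sigma\to\C$ be the trace of $\gamma$ on the fibres of $\g_{\Sigma}$. Let $R$ be the algebra generated by the $\chi_{\gamma}$.

\begin{prop}\label{prop;hull}
The algebra $R$ is dense in the algebra $C(\Sigma)$ of continuous functions.
\end{prop}
\pf
The $\chi_{\gamma}$ separate the points of $\Sigma$. Representation varieties of $\Gamma$ are noetherian, so finitely many $\chi_{\gamma}$ already do so. They embed $\Sigma$ into some $\C^N$, and we identify $\Sigma$ with its image. Then $\Sigma$ is a disjoint union of points and of simple closed curves $\Sigma_a$. Each $\Sigma_a$ has an injective real analytic parametrization by a circle $S^1/S_i$, which orients it.

By (\ref{eq;real}), we have $\Ad\rho_{-\lambda}(\gamma)=\dagger\circ\Ad\rho_{\lambda}(\gamma)\circ\dagger$ on $\g_i$. Therefore
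\[
 \chi_{\gamma}(i,-\lambda)=\overline{\chi_{\gamma}(i,\lambda)}.
\]
So the complex conjugation $\mathsf c$ of $\C^N$ preserves $\Sigma$. It acts on each $\Sigma_a$ as a rotation, and thus it preserves the orientation of $\Sigma_a$.

Let $\widehat{\Sigma}$ be the polynomial hull of $\Sigma$, and put $W=\widehat{\Sigma}-\Sigma$. We recall Stolzenberg's theorem \cite[Theorem A]{St}: if a compact set is the union of a polynomially convex set and finitely many $C^1$ curves, then its complement in its hull is empty or a one dimensional analytic subset of its complement in $\C^N$. This applies to $\Sigma$. We show that $W$ is empty.

First, $W$ has finite area. Let $w$ be one of the coordinates. The set $w(\Sigma)$ is a finite union of points and real analytic arcs. So it has measure zero, and its complement has finitely many components. Over each component, $w:W\to\C$ is proper. Its fibres are compact analytic sets, hence finite. So it has a finite degree there, and this degree is $0$ over the unbounded component. Thus $\sqrt{-1}\int_Wdw\wedge d\bar w<\infty$. The sum of these integrals over the coordinates is twice the area.

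The current $[W]$ is therefore rectifiable with compact support. Its boundary is a flat $1$-cycle supported on $\Sigma$. By the constancy theorem \cite[4.1.31]{Fe}, the boundary is a constant multiple of the current of integration along each smooth arc of $\Sigma$. A finite set supports no non-zero flat $1$-chain \cite[4.1.20]{Fe}. Since the boundary is a cycle, the multiples agree along each $\Sigma_a$. Hence
\[
 \del[W]=\sum_am_a[\Sigma_a]
\]
for some constants $m_a$.

Now $\mathsf c$ preserves $W$ and reverses its orientation, so $\mathsf c_{\ast}[W]=-[W]$. On the other hand, $\mathsf c_{\ast}[\Sigma_a]=[\Sigma_a]$. It follows that $\del[W]=0$. The K\"ahler form of $\C^N$ is exact, so $W$ has area zero. Thus $W$ is empty.

Finally, let $w$ be a coordinate. Since $w(\Sigma)$ has measure zero, the Hartogs--Rosenthal theorem shows that $\bar w$ is a uniform limit on $\Sigma$ of functions holomorphic near $\Sigma$. Since $\Sigma$ is polynomially convex, these are limits of polynomials by the Oka--Weil theorem. The Stone--Weierstrass theorem completes the proof.
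\qed

\subsection{Classification of the invariant subspaces}

We use the following consequence of partitions of unity. Let $M$ be a closed $C(\Sigma)$-submodule of the space of continuous sections of a vector bundle on $\Sigma$. Then $M$ contains every section whose value at each point is the value of some element of $M$.

\begin{prop}\label{prop;inv}
Let $M\subset\gL$ be a closed $\Gamma$-invariant complex subspace. Then there is a closed subset $Z\subset\Sigma$ such that $M$ consists of all the sections vanishing on $Z$.
\end{prop}
\pf
Let $\cA_0$ be the image of the group ring $\C[\Gamma]$ in the algebra of continuous sections of $\End(\g_{\Sigma})$. Let $\cA$ be its closure. It suffices to show that $\cA$ contains all continuous sections. Indeed, $M$ is then a $C(\Sigma)$-module, and its set of values at each point is zero or the whole fibre.

Let $m$ be the largest rank of $\g_{\Sigma}$. Let $\Sigma'$ be the open and closed subset where this rank is attained. Put $\nu=m^2$, and consider the Capelli polynomial
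\[
 \mathrm{Cap}(x;y)=\sum_{\pi\in\mathfrak S_{\nu}}\mathrm{sgn}(\pi)\,
 y_0\,x_{\pi(1)}\,y_1\cdots x_{\pi(\nu)}\,y_{\nu}.
\]
It is alternating in the $x_a$, so it vanishes on matrices of size less than $m$. It does not vanish identically on matrices of size $m$: take the matrix units for the $x_a$, and matrix units $y_a$ which leave only one term.

Let $I\subset\cA_0$ be the span of its values on $\cA_0$. This is a two-sided ideal, and its elements vanish outside $\Sigma'$. By Burnside's theorem, $\cA_0$ surjects onto the endomorphism algebra of each fibre. Hence so does $I$, at each point of $\Sigma'$.

The left multiplication by $\gamma$ on $m\times m$ matrices has trace $m\chi_{\gamma}$. Since $\mathrm{Cap}$ is alternating in $m^2$ variables, we have
\[
 \sum_{a=1}^{\nu}\mathrm{Cap}(x_1,\ldots,\gamma x_a,\ldots,x_{\nu};y)
 =m\,\chi_{\gamma}\cdot\mathrm{Cap}(x;y).
\]
Thus $I$ is an $R$-module. By Proposition \ref{prop;hull}, its closure is a $C(\Sigma)$-module. So $\cA$ contains all the sections supported on $\Sigma'$, and in particular the characteristic function of $\Sigma'$. We can now repeat the argument on $\Sigma-\Sigma'$.
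\qed

\section{Complexification of the metric}
\label{sec;complex}

\subsection{Toeplitz operators}

Let $p_+$ be the orthogonal projection of $L^2(S^1,\C^r)$ onto the functions with only non-negative Fourier modes. We put $p_-=1-p_+$. For a continuous loop $\ell:S^1\to GL_r(\C)$, the Toeplitz operator $\mathsf T(\ell)=p_+\ell p_+$ on the image of $p_+$ is Fredholm. Its index is minus the winding number of $\det\ell$.

For an operator $L$ on this space, let $[L]_{0}$ be the $r\times r$ matrix obtained by compressing $L$ to the constant functions. When $\mathsf T(\ell)$ is invertible, we put
\[
 \kappa(\ell)=[\mathsf T(\ell)^{-1}]_0.
\]
Let $b_+$ be holomorphic and invertible on $|\lambda|\leq1$, and let $b_-$ be so on $1\leq|\lambda|\leq\infty$. Then $\mathsf T(b_{\pm})$ is invertible with inverse $\mathsf T(b_{\pm}^{-1})$, and $\mathsf T(b_-\ell b_+)=\mathsf T(b_-)\mathsf T(\ell)\mathsf T(b_+)$. Hence
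\begin{equation}\label{eq;kappa}
 \kappa(b_-\ell\,b_+)=b_+(0)^{-1}\,\kappa(\ell)\,b_-(\infty)^{-1}.
\end{equation}

A loop is called analytic if it is holomorphic and invertible near the annulus $1/2\leq|\lambda|\leq2$. In that case, $\|\ell\|\geq1$ denotes the maximum of $|\ell|$ and $|\ell^{-1}|$ on the annulus.

\begin{lem}\label{lem;tau}
There are a scalar function $\tau$ and a matrix function $\psi$ of analytic loops with the following properties.
\begin{enumerate}
\item They are holomorphic along holomorphic families of analytic loops.
\item $\log|\tau(\ell)|$ and $\log|\psi(\ell)|$ are at most $C(1+\log\|\ell\|)^2$, where $C$ depends only on $r$.
\item If $\mathsf T(\ell)$ has index $0$ and $\tau(\ell)\neq0$, then $\mathsf T(\ell)$ is invertible and $\kappa(\ell)=\psi(\ell)/\tau(\ell)$.
\item If $\mathsf T(\ell)$ and $\mathsf T(\ell^{-1})$ are invertible, then $\tau(\ell)\neq0$.
\end{enumerate}
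\end{lem}
\pf
We put $J=1-\mathsf T(\ell)\mathsf T(\ell^{-1})=p_+\ell p_-\ell^{-1}p_+$. The $a$-th Fourier coefficient of $\ell$ has norm at most $2^{-|a|}\|\ell\|$. If we discard the coefficients with $a>j$, then $p_+\ell p_-$ changes by at most $2^{-j}\|\ell\|$ and becomes an operator of rank at most $rj$. So the singular values of $J$ satisfy $s_{rj+1}\leq2^{-j}\|\ell\|^2$. Thus $J$ is of trace class, and
\[
 \prod_a(1+s_a)\leq\prod_{j\geq0}\bigl(1+2^{-j}\|\ell\|^2\bigr)^r
 \leq\exp\bigl(C(1+\log\|\ell\|)^2\bigr).
\]
Both $\det(1-J)$ and $\det(1-J)\cdot(1-J)^{-1}$ are entire functions of a trace class operator $J$. Both are bounded by $\prod(1+s_a)$; see \cite[Chapters IV, V]{GK}. We put
\[
 \tau(\ell)=\det(1-J),\qquad
 \psi(\ell)=\bigl[\mathsf T(\ell^{-1})\cdot\det(1-J)(1-J)^{-1}\bigr]_0.
\]
Then (1), (2) and (4) hold. If $\tau(\ell)\neq0$, then $\mathsf T(\ell^{-1})(1-J)^{-1}$ is a right inverse of $\mathsf T(\ell)$. This gives (3).
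\qed

\subsection{A formula for the metric}

Let $\widetilde X$ be the universal covering of $X$, and let $\widetilde U$ be the inverse image of $U$. It is connected, being the complement of a hypersurface. For $x\in\widetilde X$, let $\Pi(x,\lambda):V\to E_x$ be the parallel transport of $\DD^{\lambda}$. We have
\[
 \Pi(\gamma x,\lambda)=\Pi(x,\lambda)\rho_{\lambda}(\gamma)^{-1}.
\]

We regard a frame at $x$ as an isomorphism $\C^r\to E_x$. The frame $\ve^{\dagger}=\ve H^{-1}$ is annihilated by $\del_E$.

The operators $\delbar_E+\lambda\theta^{\dagger}$ define a holomorphic bundle on $X\times\C_{\lambda}$. It is trivial over the product of a small ball in $U$ and a disc. So locally on $U$ we can choose a frame $\vf(x,\lambda)$ for $|\lambda|<3$ which is holomorphic in $\lambda$ and satisfies
\[
 (\delbar_E+\lambda\theta^{\dagger})\vf=0,\qquad \vf(x,0)=\ve(x).
\]
Likewise, we can choose a frame $\vf^{\dagger}(y,\lambda)$ for $1/3<|\lambda|\leq\infty$ which is holomorphic in $\lambda$ and satisfies
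\[
 (\del_E+\lambda^{-1}\theta)\vf^{\dagger}=0,\qquad \vf^{\dagger}(y,\infty)=\ve^{\dagger}(y).
\]
We put
\[
 \Phi(x)=\Pi(x,\cdot)^{-1}\vf(x,\cdot),\qquad
 \Psi(y)=\Pi(y,\cdot)^{-1}\vf^{\dagger}(y,\cdot).
\]
These are analytic loops. The two operators above are the $(0,1)$-part and the $(1,0)$-part of $\DD^{\lambda}$. Hence $\Phi$ is holomorphic in $x\in\widetilde U$, and $\Psi$ is holomorphic in $y\in\widetilde U^{\dagger}$.

\begin{prop}\label{prop;cont}
Let $\Omega\subset\widetilde U\times\widetilde U^{\dagger}$ be the set where $\mathsf T(\Psi(y)^{-1}\Phi(x))$ is invertible. It contains the diagonal, and its complement is a nowhere dense analytic subset. The function
\[
 K(x,y)=\kappa\bigl(\Psi(y)^{-1}\Phi(x)\bigr)
\]
is well defined and holomorphic on $\Omega$. On the diagonal it is equal to $H^{-1}$.
\end{prop}
\pf
Another choice of frames multiplies the loop on the right by some $b_+$ with $b_+(0)=1$, and on the left by some $b_-$ with $b_-(\infty)=1$. By (\ref{eq;kappa}), neither $\Omega$ nor $K$ changes.

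On the diagonal, write $\vf=\ve\,b_+$ and $\vf^{\dagger}=\ve\,b_-$. Then $b_+(0)=1$, $b_-(\infty)=H^{-1}$, and $\Psi^{-1}\Phi=b_-^{-1}b_+$. So the Toeplitz operator is invertible, and $K=H^{-1}$ by (\ref{eq;kappa}).

By connectedness the index is $0$ everywhere. For a holomorphic family of Fredholm operators of index $0$, the locus of non-invertibility is locally the zero set of a holomorphic function.
\qed

\subsection{Dressing transforms and branches}
\label{sub;dress}

We lift $o$ to $\widetilde U$ as the base point, and identify $V$ with $\C^r$ by $\ve(o)$. We normalize the frames so that $\vf(o,\lambda)$ and $\vf^{\dagger}(o,\lambda)$ do not depend on $\lambda$. Then $\Phi(o)=1$ and $\Psi(o)=H(o)^{-1}$. For a loop $g:S^1\to G$ and for $(x,y)$ near $(o,o)$, we put
\[
 \ell_g(x,y)=\Psi(y)^{-1}g\,\Phi(x),\qquad K_g=\kappa(\ell_g),\qquad H_g=K_g^{-1},
\]
wherever these are defined. Since $\det g=1$, the operator $\mathsf T(\ell_g)$ has index $0$.

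We fix a connected neighbourhood $\mathcal B$ of $(o,o)$ and an open neighbourhood $\cU$ of $1$ in the Banach Lie group $C(S^1,G)$. We take them so small that $\mathsf T(\ell_g)$, $\mathsf T(\ell_g^{-1})$ and $K_g$ are invertible on $\mathcal B$ for all $g\in\cU$. Then $K_g(x,y)$ is holomorphic in $(g,x,y)\in\cU\times\mathcal B$. In particular, its derivatives in $(x,y)$ are continuous in $g$ for the sup norm.

Let $\rho(\gamma)$ denote the analytic loop $\lambda\mapsto\rho_{\lambda}(\gamma)$. Using the same frame $\vf$ near $x$ and near $\gamma x$, we have $\Phi(\gamma x)=\rho(\gamma)\Phi(x)$. Therefore
\begin{equation}\label{eq;branch}
 K(\gamma x,y)=K_{\rho(\gamma)}(x,y)\qquad\mbox{if }(\gamma x,y)\in\Omega.
\end{equation}
We call these germs the branches of $K$ at $(x,y)$.

\section{Density of the branches}
\label{sec;branches}

\subsection{A uniqueness lemma}

We use the notation of the subsection \ref{sub;local}, and fix a norm on $B$.

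\begin{lem}\label{lem;jensen}
Let $F$ be a holomorphic function on $A_{\delta}$ such that
\[
 \log|F(b)|\leq C\bigl(1+\log(2+|b|+|b^{-1}|)\bigr)^2.
\]
If $F(T^m)=0$ for all $m\in\Z$, then $F=0$.
\end{lem}
\pf
Write $T=s\exp(N)$ with $s$ semisimple and $N$ nilpotent. Then $A_{\delta}=A_s\times\exp(\C N)$, where $A_s$ is the Zariski closure of the group generated by $s$. Let $\nu$ be the number of eigenvalues of $s$. They have absolute value $1$.

Let $Q$ be a large integer. By Dirichlet's theorem, there is an integer $q$ with $1\leq q\leq Q^{\nu}$ such that $s^q=\exp(\sigma)$ and $|\sigma|\leq C_1/Q$. For large $Q$ we have $\sigma\in\Lie A_s$. Fix $m\in\Z$, and put
\[
 f(t)=F\bigl(T^m\exp(t\sigma+tqN)\bigr)\qquad(t\in\C).
\]
This entire function vanishes on $\Z$. For $|t|\leq6Q$, the argument of $F$ and its inverse are bounded by a fixed power of $Q$. Hence $|f(t)|\leq\exp(C_2(\log Q)^2)$ on this disc.

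Consider the Blaschke factors of this disc at the zeros $1,\ldots,Q$. For $|t|\leq Q$, each has absolute value at most $12/35<1/2$. By the maximum principle,
\[
 |f(t)|\leq2^{-Q}\exp\bigl(C_2(\log Q)^2\bigr)\qquad(|t|\leq Q).
\]
Fix $w\in\C$, put $t=w/q$, and let $Q\to\infty$. Since $t\sigma\to0$, we obtain $F(T^m\exp(wN))=0$.

So $F$ vanishes on $s^m\exp(\C N)$ for all $m$. The closure of $\{s^m\}$ is a compact Zariski dense subgroup of $A_s$, hence a maximal compact subgroup. A holomorphic function on $A_s$ which vanishes on it is zero.
\qed

\subsection{Theorem}

Let $j^kK_g(x,y)$ denote the collection of the derivatives of $K_g$ of order at most $k$ at $(x,y)$.

\begin{thm}\label{thm;density}
Fix $(x,y)\in\mathcal B$. Let $P$ be a polynomial with constant coefficients which vanishes on the $k$-jets of all the branches of $K$ at $(x,y)$. Then
\[
 P\bigl(j^kK_{\exp\xi}(x,y)\bigr)=0
\]
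for every $\xi\in\gL$ with $\exp\xi\in\cU$.
\end{thm}
\pf
For an analytic loop $g$ in $G$, we put $\tau_g=\tau(\ell_g)$ and $\psi_g=\psi(\ell_g)$. They are holomorphic functions on $\mathcal B$. Take $m$ so large that $\tau_g^{\,m}P(j^k(\psi_g/\tau_g))$ is given by a polynomial in the derivatives of $\tau_g$ and $\psi_g$. Let $F(g)$ be the value at $(x,y)$ of this polynomial multiplied by $\tau_g$.

By Lemma \ref{lem;tau} and Cauchy's inequalities, $F$ is holomorphic along holomorphic families, and
\begin{equation}\label{eq;growth}
 \log|F(g)|\leq C(1+\log\|g\|)^2.
\end{equation}
If $\tau_g(x,y)=0$, then $F(g)=0$. Otherwise $F(g)$ is a non-zero multiple of $P(j^kK_g(x,y))$. By (\ref{eq;branch}) and the assumption, $F$ vanishes on $\rho(\Gamma)$.

Let $\cG$ be the group of analytic loops generated by $\rho(\Gamma)$ and all the $\iota(A_{\delta})$. We claim that $F$ vanishes on $\cG$. An element of $\cG$ has the form
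\[
 \rho(\gamma_0)\,\iota(b_1)\,\rho(\gamma_1)\cdots\iota(b_l)\,\rho(\gamma_l),
 \qquad b_a\in A_{\delta_a}.
\]
We use an induction on $l$. Fix all the factors except $b_l$, and regard $F$ as a function of $b_l$. For $b_l=T^j$ we have $\iota(b_l)=\rho(\delta_l^{\,j})$, so the function vanishes there by the induction hypothesis. Since $\iota$ is linear and $\iota(b)^{-1}=\iota(b^{-1})$, the bound (\ref{eq;growth}) gives the growth condition of Lemma \ref{lem;jensen}. Hence the function is zero, and the claim follows.

For $g\in\cG\cap\cU$, we have $\tau_g(x,y)\neq0$ by Lemma \ref{lem;tau} (4). So $P(j^kK_g(x,y))=0$. By continuity, the same holds for $g\in\overline{\cG}\cap\cU$, where $\overline{\cG}$ is the closure of $\cG$ in $C(S^1,G)$. We put
\[
 M=\bigl\{\xi\in\gL\,\big|\,\exp(t\xi)\in\overline{\cG}\ \mbox{ for all }t\in\C\bigr\}.
\]
It is closed and $\Gamma$-invariant. It is a complex subspace, because $\exp(\xi+\xi')$ is the uniform limit of $(\exp(\xi/j)\exp(\xi'/j))^j$. It contains every $\iota(\Lie A_{\delta})$. By Lemma \ref{lem;local} and Proposition \ref{prop;inv}, we obtain $M=\gL$.
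\qed

\noindent{\bf Proof of Theorem \ref{thm;B}}\hspace{.1in}
The `if' part is the case $\xi=0$. For the converse, we multiply by a power of the determinant, and rewrite the relation as $P(K)=0$ for a differential polynomial $P$ over $\cM$.

The complement in $\Omega$ of the poles of the coefficients is connected, by Proposition \ref{prop;cont}. So $P(K)=0$ holds on all of it. The coefficients take the same values at $(\gamma x,y)$ as at $(x,y)$. Hence Theorem \ref{thm;density} applies at each point of $\mathcal B$ outside these poles. It gives $P(K_{\exp\xi})=0$ whenever $\exp\xi\in\cU$.
\qed

\section{Transcendence degrees}
\label{sec;trdeg}

\subsection{Infinitesimal dressing}

For $\xi\in\gL$ and $x\in\widetilde X$, we put
\[
 \eta(x,\lambda)=\Pi(x,\lambda)\,\xi(\lambda)\,\Pi(x,\lambda)^{-1}\in\g_{E,x}.
\]
Let $\eta_j(x)$ be its $j$-th Fourier coefficient in $\lambda$. Then $\eta_j(o)$ is the $j$-th Fourier coefficient of $\xi$. Since $\eta(\cdot,\lambda)$ is $\DD^{\lambda}$-flat, we have
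\begin{equation}\label{eq;rec}
 \del_E\eta_j=-[\theta,\eta_{j+1}],\qquad
 \delbar_E\eta_j=-[\theta^{\dagger},\eta_{j-1}].
\end{equation}

In the notation of the proof of Proposition \ref{prop;cont}, we have $\ell_{\exp t\xi}=b_-^{-1}\exp(t\eta)\,b_+$ on the diagonal. Here $\eta$ is written in the frame $\ve$. Since $\kappa(\exp t\eta)=1-t\eta_0+O(t^2)$, the formula (\ref{eq;kappa}) gives
\begin{equation}\label{eq;var}
 \frac{d}{dt}H_{\exp t\xi}\Big|_{t=0}=H\eta_0
 \qquad\mbox{on the diagonal.}
\end{equation}
The same computation near any point of $\widetilde U$ shows that $\eta_0$ is real analytic on $\widetilde U$.

\begin{lem}\label{lem;rank}
The degree $\trdeg(\cK_k/\cM)$ is at least the rank of the linear map which sends $\xi\in\gL$ to the $k$-jet of $\eta_0$ at $o$.
\end{lem}
\pf
For $\xi\in\gL$, let $\dot H_{\xi}$ be the germ $\frac{d}{dt}H_{\exp t\xi}|_{t=0}$. By Theorem \ref{thm;B}, there is an $\cM$-derivation $\cK_k\to\cN$ which sends $j^kH$ to $j^k\dot H_{\xi}$. The space of all such derivations has dimension $\trdeg(\cK_k/\cM)$ over $\cN$.

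The entries of $j^k\dot H_{\xi}$ are holomorphic germs. So the rank of these vectors over $\cN$ is at least the rank of their values at $(o,o)$. By (\ref{eq;var}), the latter is the rank in the statement.
\qed

\subsection{Proof of Theorem \ref{thm;A}}

Assume first that the harmonic bundle is a CVHS. The subbundles $F^p=\bigoplus_{a\geq p}E^a$ are holomorphic in the flat bundle $(E,\DD^1)$, and the associated graded bundle is $(E,\delbar_E)$. Since $X$ is Stein, the flat bundle has a meromorphic frame adapted to $F$. We take the induced frame of the graded bundle as $\ve$.

Let $\Lambda(x)$ be the matrix of a flat frame with respect to the adapted frame. It satisfies a linear differential system with meromorphic coefficients. Hence the entries of $\Lambda(x)$ and of its conjugate $\overline{\Lambda}(y)$ generate a differential field of transcendence degree at most $2r^2$ over $\cM$.

The hermitian form $\bigoplus(-1)^ph|_{E^p}$ is flat, so its matrix in the adapted frame has entries in this field. For this form, $E^p$ is the orthogonal complement of $F^{p+1}$ in $F^p$. Thus the blocks of $H$ are, up to sign, Schur complements of that matrix. So $h$ is differentially algebraic.

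Conversely, assume that the harmonic bundle is not a CVHS. By Lemma \ref{lem;cvhs}, some $S_i$ is finite. Let $\gL'\subset\gL$ be the infinite dimensional space of the sections supported on the circle $S^1/S_i\subset\Sigma$. We put
\[
 M=\{\xi\in\gL'\,|\,\eta_0=0\mbox{ on }\widetilde X\}.
\]
It is closed. It is $\Gamma$-invariant, because replacing $\xi$ by $\Ad\rho(\gamma)\xi$ replaces $\eta_0(x)$ by $\eta_0(\gamma^{-1}x)$.

Suppose $M\neq0$. By Proposition \ref{prop;inv}, $M$ contains all the sections supported on some open arc. An automorphism of finite order of a simple Lie algebra has a non-zero fixed vector \cite[Lemma 8.1]{Ka}. Since $S_i$ is cyclic, we can take $0\neq a\in\g_i\cap\g^{(0)}$. Take a non-zero continuous function $f\geq0$ on $S^1/S_i$ supported on the arc. Then there is $\xi\in M$ with $\xi_i(\lambda)=f(\lambda)a$. The $\g_i$-component of $\eta_0(o)$ is a positive multiple of $a$, which is a contradiction.

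Hence $\xi\mapsto\eta_0$ is injective on $\gL'$. By real analyticity, $\eta_0$ is determined by its jets at $o$. So the rank in Lemma \ref{lem;rank} tends to infinity with $k$.
\qed

\begin{rem}
Theorem {\rm\ref{thm;A}} also gives information without Condition {\rm\ref{cond}}. Let $G$ be connected, and let $\g_i$ be a simple ideal on which some local monodromy has infinite order. The metric of $\g_{i,E}$ has entries in $\cK_0$. So if $h$ is differentially algebraic, then $\g_{i,E}$ is a CVHS.
\end{rem}

\subsection{Proof of Theorem \ref{thm;C}}

\subsubsection{The lower bound}

We take a general point $o$. Then $\Theta(o)$ is semisimple, and $\ad\Theta(o)$ has rank $c$ on $\g^{(0)}$. We write $\Theta$ for $\Theta(o)$ in this subsubsection.

Let $I$ be the image of $\ad\Theta$ on $\g$. Since $\Theta\in\g^{(-1)}$ is semisimple, each $\g^{(j)}$ is the direct sum of $I\cap\g^{(j)}$ and its intersection with the kernel of $\ad\Theta$. Moreover $\ad\Theta$ maps $I\cap\g^{(j)}$ isomorphically onto $I\cap\g^{(j-1)}$. Thus $(\ad\Theta)^a$ has rank $c$ on $\g^{(j)}$, for all $a\geq1$ and all $j$. Taking adjoints, we see that $(\ad\Theta^{\dagger})^a:\g^{(-a)}\to\g^{(0)}$ also has rank $c$.

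By assumption, distinct factors are not related by $\sim$. So $\xi=\sum_{|j|\leq k}\xi^{(j)}\lambda^j$ belongs to $\gL$ for arbitrary $\xi^{(j)}\in\g^{(j)}$. For this $\xi$, the recursion (\ref{eq;rec}) gives the following at $o$, for $1\leq a\leq k$:
\[
\begin{array}{l}
 \eta_0=\xi^{(0)},\\[1mm]
 \nabla_z^{\,a}\eta_0=(-\ad\Theta)^a\,\xi^{(a)}
   +\bigl(\mbox{terms in }\xi^{(1)},\ldots,\xi^{(a-1)}\bigr),\\[1mm]
 \nabla_{\bar z}^{\,a}\eta_0=(-\ad\Theta^{\dagger})^a\,\xi^{(-a)}
   +\bigl(\mbox{terms in }\xi^{(-1)},\ldots,\xi^{(-a+1)}\bigr).
\end{array}
\]
This linear map is block triangular, so its rank is at least $d+2kc$. Lemma \ref{lem;rank} gives $\trdeg(\cK_k/\cM)\geq d+2kc$.

\subsubsection{The upper bound}

Consider the $G$-invariant tensors, together with the $\sigma_t$ $(t\in S_i)$. We extend each $\sigma_t$ by zero on a $G$-invariant complement of $\g_i$ in $\End(V)$. All these tensors extend to parallel tensors, and their infinitesimal stabilizer is $\g^{(0)}_E$.

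The components $s(x)$ of such a tensor in the frame $\ve$ are meromorphic on $X$. Its components $s^{\dagger}(y)$ in the frame $\ve^{\dagger}$ are meromorphic on $X^{\dagger}$. With $A=H^{-1}\del_xH$, we have
\begin{equation}\label{eq;tensor}
 s(x)=H^{-1}\cdot s^{\dagger}(y),\qquad \del_xs+A\cdot s=0.
\end{equation}
The first equations place $H^{-1}$ in a torsor, defined over $\cM$, under a group of dimension $d$. Hence $\trdeg(\cK_0/\cM)\leq d$. The second equations place $A$ in an affine space, defined over the meromorphic functions on $X$, whose direction is $\g_E^{(0)}$.

The flatness of $\DD^{\lambda}$ contains Hitchin's equation:
\begin{equation}\label{eq;hitchin}
 \del_yA=[\Theta,\Theta^{\dagger}],\qquad
 \Theta^{\dagger}=H^{-1}\,{}^t\overline{\Theta}(y)\,H.
\end{equation}
Let $C$ be a meromorphic section of $\g_E^{(0)}$ commuting with $\Theta$. Then
\[
 \del_y\tr(CA)=\tr\bigl([C,\Theta]\,\Theta^{\dagger}\bigr)=0.
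\]
So $\tr(CA)$ is a single valued holomorphic function on $U$, away from the poles of $C$. At the remaining points of $X$ it has at most polynomial growth, since $\ve$ and $z$ are meromorphic. Thus it is meromorphic on $X$.

Such $C$ form a space of dimension $d-c$ over the meromorphic functions. The trace form is non-degenerate on $\g^{(0)}$, since on each $\g_i$ it is a non-zero multiple of the Killing form. So we obtain $d-c$ further independent linear equations for $A$. Therefore
\[
 A=A_0+\sum_{a=1}^cv_aB_a,
\]
where $A_0$ and the $B_a$ are meromorphic on $X$, and $v_a\in\cK_1$. By conjugation, $(\del_yH)H^{-1}$ is expressed in the same way through $c$ functions $v_a'$.

By (\ref{eq;hitchin}), the mixed derivatives of $H$ of order $k$ lie in $\cK_{k-1}$. By induction, $\cK_k$ is generated over $\cK_0$ by the $2kc$ functions $\del_x^{\,j}v_a$ and $\del_y^{\,j}v_a'$ with $0\leq j<k$. Hence $\trdeg(\cK_k/\cM)\leq d+2kc$.
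\qed

\subsection{Proof of Corollary \ref{cor;D}}

Let $L$ be a square root of the canonical bundle of $X$. For each $a$, we give $E_a=L\oplus L^{-1}$ the following Higgs field and metric, written in the local frame defined by $dz^{1/2}$:
\[
 \theta_a=\begin{pmatrix}0&q_a\\1&0\end{pmatrix}dz,\qquad
 h_a=\begin{pmatrix}e^{-u_a}&0\\0&e^{u_a}\end{pmatrix}.
\]
Then (\ref{eq;hitchin}) is the equation (\ref{eq;sinh}). The monodromy of $\DD^1$ is a lift of the Fuchsian representation of the target surface \cite[\S 11]{Hi}. So it is Zariski dense in $SL_2$, and the local monodromies have infinite order. Since $q_a\,dz^2$ has at most simple poles, the harmonic bundle is tame and nilpotent.

Suppose that the adjoint monodromy of $E_a$ at $\lambda\in S^1$ is isomorphic to that of $E_b$ at $\lambda'\in S^1$. By Lemma \ref{lem;flat}, $\lambda^{-1}\ad\theta_a$ and $\lambda'^{-1}\ad\theta_b$ have the same eigenvalues. Hence $\lambda^{-2}q_a=\lambda'^{-2}q_b$. By our assumptions, this forces $a=b$ and $\lambda'=\pm\lambda$.

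By Goursat's lemma, the group $G$ of $\bigoplus E_a$ is therefore $SL_2^{\,s}$, and the hypotheses of Theorem \ref{thm;C} hold. We have $S_a=\{\pm1\}$, where $-1$ acts by conjugation by $\mathrm{diag}(1,-1)$. So $\g^{(0)}$ consists of the diagonal elements, and $d=c=s$. Thus $\trdeg(\cK_k/\cM)=s(1+2k)$.

On the other hand, in a meromorphic frame compatible with the decomposition, the squares of the non-zero entries of $H$ are $e^{\pm2u_a}$ times elements of $\cM$. By (\ref{eq;sinh}), $\cK_k$ is then algebraic over the field generated over $\cM$ by the $s(1+2k)$ functions $e^{2u_a}$, $\del_z^{\,j}u_a$ and $\del_{\bar z}^{\,j}u_a$ with $1\leq j\leq k$. So these functions are algebraically independent.
\qed

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, {\em Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem{Ay} J. Ayoub, {\em Une version relative de la conjecture des p\'eriodes de Kontsevich--Zagier}, Ann. of Math. 181 (2015), 905--992.

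\bibitem{BT1} B. Bakker and J. Tsimerman, {\em The Ax--Schanuel conjecture for variations of Hodge structures}, Invent. Math. 217 (2019), 77--94.

\bibitem{BT2} B. Bakker and J. Tsimerman, {\em Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture}, arXiv:2208.05182.

\bibitem{BP} F. E. Burstall and F. Pedit, {\em Dressing orbits of harmonic maps}, Duke Math. J. 80 (1995), 353--382.

\bibitem{Da} J. Daniel, {\em Loop Hodge structures and harmonic bundles}, arXiv:1511.06258.

\bibitem{DPW} J. Dorfmeister, F. Pedit and H. Wu, {\em Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. 6 (1998), 633--668.

\bibitem{Fe} H. Federer, {\em Geometric measure theory}, Springer, 1969.

\bibitem{GK} I. C. Gohberg and M. G. Krein, {\em Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.

\bibitem{Hi} N. J. Hitchin, {\em The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.

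\bibitem{Ka} V. G. Kac, {\em Infinite dimensional Lie algebras}, third edition, Cambridge Univ. Press, 1990.

\bibitem{Lo} J. Lohkamp, {\em Harmonic diffeomorphisms and Teichm\"uller theory}, Manuscripta Math. 71 (1991), 339--360.

\bibitem{M1} T. Mochizuki, {\em Asymptotic behaviour of tame nilpotent harmonic bundles with trivial parabolic structure}, J. Differential Geom. 62 (2002), 351--559; arXiv:math/0212232.

\bibitem{M2} T. Mochizuki, {\em Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules}, Mem. Amer. Math. Soc. 185 (2007), nos. 869, 870.

\bibitem{Ra} Yu. P. Razmyslov, {\em The Jacobson radical in PI-algebras}, Algebra and Logic 13 (1974), 192--204.

\bibitem{SW} G. Segal and G. Wilson, {\em Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985), 5--65.

\bibitem{S1} C. T. Simpson, {\em Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990), 713--770.

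\bibitem{S3} C. T. Simpson, {\em Mixed twistor structures}, arXiv:alg-geom/9705006.

\bibitem{St} G. Stolzenberg, {\em Uniform approximation on smooth curves}, Acta Math. 115 (1966), 185--198.

\bibitem{U} K. Uhlenbeck, {\em Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. 30 (1989), 1--50.

\bibitem{We} J. Wermer, {\em The hull of a curve in $\C^n$}, Ann. of Math. 68 (1958), 550--561.

\bibitem{Wi} H. Widom, {\em Asymptotic behavior of block Toeplitz matrices and determinants. II}, Adv. Math. 21 (1976), 1--29.

\end{thebibliography}

\end{document}
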